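\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\Vor}{\mathrm{Vor}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{Instance-optimal Bichromatic Visibility\\ for Boxes in Every Dimension and for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinal, Dallant and Iacono (2021) showed how to report the points of a planar bichromatic set $S$ that span an empty rectangle with a point of the other colour, in $O(n(\ent(S)+1))$ time, where $\ent$ is a structural entropy. They proved that no deterministic comparison-based algorithm does better on the worst ordering of $S$.

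We show that the number of comparisons needed is $\Theta(n(\ent(S)+1))$ in every fixed dimension, even for algorithms that receive $S$ in random order and may err with probability $1/3$. The running time can match this bound in every dimension when few points are reported. From dimension four on, matching it on all instances would give nearly quadratic Boolean matrix multiplication.

We then replace rectangles by disks and answer a question of the same authors. For every $D$, we compute the decision boundary of a planar Euclidean nearest-neighbour classifier in expected time within a constant factor of that of any algebraic decision tree of degree and arity $D$, on every instance.
\end{abstract}

\section{Introduction}

A worst-case bound says little about any particular input, and an output-sensitive bound accounts for only one of its features. Afshani, Barbay and Chan~\cite{ABC} proposed a much finer standard. An algorithm should be as fast, up to a constant factor, as a competitor designed for the very set $S$ it is given, provided the competitor has no control over the order of $S$. The order is adversarial in the \emph{order-oblivious} setting and uniformly random in the more demanding \emph{random-order} setting.

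\medskip\noindent\textbf{The studied problems}\quad
Let $S$ consist of $n$ red and blue points. Two points \emph{see} each other if the axis-aligned box they span is empty, and a point \emph{participates} if it sees a point of the other colour. Cardinal, Dallant and Iacono~\cite{CDI} proved that in the plane the participating points can be reported in $O(n(\ent(S)+1))$ time, and that this is instance-optimal among deterministic comparison-based algorithms in the order-oblivious setting. They left open whether the analogous problem for empty disks, that of computing the Voronoi edges between red and blue sites, has an instance-optimal algorithm. We prove the following.
\begin{itemize}
\item \emph{Stronger competitors and all dimensions} (Theorem~\ref{thm:boxes}). In every fixed dimension, $O(n(\ent(S)+1))$ comparisons suffice on every ordering. This many are necessary on a random ordering, even with bounded error. The lower bound is new already in the plane. If at most $n^{\varepsilon}$ points participate, where $\varepsilon>0$ depends on the dimension, our running time is optimal too.
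\item \emph{Disks} (Theorem~\ref{thm:disks}). The Euclidean problem has a Las Vegas algorithm whose running time is instance-optimal against the same kind of competitors, now allowed polynomial tests of any fixed degree and arity. No general position is assumed.
\item \emph{A limit} (Proposition~\ref{prop:bmm}). For boxes in dimension at least four, instance-optimal running time on all instances would let us multiply $N\times N$ Boolean matrices in $O(N^2\log N)$ time.
\end{itemize}

\noindent\textbf{Related works}\quad
The lower bounds of~\cite{ABC} cover random order and Las Vegas competitors, for problems such as maxima and convex hulls. From that paper we take the simulation of an algorithm by points descending a partition tree, the treatment of multilinear tests, and pruning with doubly exponential parameters. Safe boxes, the use of monochromatic slabs and the shielding of a point by its neighbours come from~\cite{CDI}. Later work treats maxima in higher dimensions~\cite{BR} and entropy bounds that exploit presorted input~\cite{EGIT,HRR}.

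For the planar Euclidean problem, Bremner et al.~\cite{Bremner} obtain $O(n\log h)$ time for output size $h$, and Eppstein~\cite{Eppstein} gives output-sensitive algorithms in higher dimensions. Our algorithm uses witness sets, as in computation with uncertain data~\cite{BHKR}. It pays for them by the local-ratio rule~\cite{BE}, and finds them with sampling in the style of Clarkson~\cite{Clarkson}.

\medskip\noindent\textbf{Paper organization}\quad
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:lower} proves one lower bound that serves for both problems. Section~\ref{sec:boxes} matches it for boxes and Section~\ref{sec:disks} for disks. Section~\ref{sec:hard} gives the reduction from matrix multiplication and lists what remains open.

\section{Instance optimality in the random-order setting and model of computation}\label{sec:model}

An input is a sequence of $n$ red and blue points of $\R^d$, and an answer refers to points by their indices. For boxes, an input is \emph{valid} if no two points share a coordinate. For disks, it is valid if its points are distinct. We assume that both colours occur in $S$ and that $n$ exceeds a suitable constant. Logarithms are binary, and constants may depend on $d$ and on the parameter $D$ below.

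\begin{definition}
A \emph{competitor} is a randomized decision tree that is told the colours and accesses the coordinates through tests. On every valid input it must be right with probability at least $2/3$. We write $\OPT(S)$ for the infimum, over all competitors, of the expected number of tests on a uniformly random ordering of $S$.

For $\OPT_\cmp(S)$, a test compares a coordinate of two points. For $\OPT_D(S)$, with $D\ge2$, a test returns the sign of a real polynomial of degree at most $D$ in the coordinates of at most $D$ points.
\end{definition}

A competitor may depend on $S$ and pays nothing for computation. A cost of $O(\OPT(S))$ on every ordering of $S$ therefore implies instance optimality in both settings of~\cite{ABC}. Our own algorithms run on the real RAM.

\section{Lower bound for randomized algorithms in the random-order setting}\label{sec:lower}

\paragraph*{Some definitions}
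Fix a set $S$ and a class of tests, each involving a bounded number of points.

\begin{definition}
A \emph{separating forest} consists of two rooted trees, one for each colour, in which every node has at most $\kappa=O(1)$ children. A node $v$ has a nonempty set $S_v\subseteq S$ and a \emph{cell} $\Delta_v\supseteq S_v$, subject to the following conditions.
\begin{itemize}
\item The sets of the roots are the colour classes. The children of $v$ partition $S_v$ into smaller sets, and their cells lie in $\Delta_v$.
\item The leaves are the nodes with $|S_v|=1$, and they have $\Delta_v=S_v$. A root that is not a leaf has cell $\R^d$.
\item Take any test with $b$ arguments and any nodes $v_1,\dots,v_b$. Draw $x_i\in S_{v_i}$ uniformly and independently, and let $w_i$ be the child of $v_i$ holding $x_i$ (or $v_i$ itself if it is a leaf). With probability at least a constant $\gamma>0$, the outcome of the test is constant on $\Delta_{w_1}\times\dots\times\Delta_{w_b}$.
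\end{itemize}
For a constant $\ell$, a node $v$ is \emph{critical} if some $\ell$ or fewer points of $S_v$ can be moved within $\Delta_v$, keeping their indices, so that the input stays valid and no answer is right both before and after the move.
\end{definition}

\paragraph*{Lower bound}

\begin{theorem}\label{thm:lower}
Consider a separating forest in which the root of the larger colour class is critical. Then $\OPT(S)\in\Omega(n+W)$, where $W=\sum_{v\text{ critical}}|S_v|$.
\end{theorem}

Run a competitor on a random ordering of $S$, and let $T$ be its number of tests. Alongside it, we keep each index at a node holding its point, starting at the root of its colour. At each test, we perform \emph{rounds} until the outcome is constant on the product of the cells of the indices involved. In a round, each of these indices that is not at a leaf descends to the child holding its point. Let $N_v$ be the number of indices that descend from $v$. We need two lemmas.

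\begin{lemma}\label{lem:rounds}
$\sum_v\E N_v\in O(n+\E T)$.
\end{lemma}
\begin{proof}
It suffices to bound the expected number $\rho$ of rounds. Fix the random bits and the colour of every index. By monotone convergence we may cut the computation off after a fixed number of tests.

Suppose first that each index receives an independent uniform point of its colour. (If the competitor has no instruction for some outcome, it halts.) Given the rounds so far, the points are independent and uniform in the sets of their current nodes. So each round is the last one for its test with conditional probability at least $\gamma$. Put $\lambda=1/(1-\gamma/2)$. A geometric variable $G\ge1$ of parameter $\gamma$ has $\E\lambda^G=2$. Hence each test multiplies $\lambda^\rho2^{-T}$ by a factor of conditional expectation at most $1$, and $\E[\lambda^\rho2^{-T}]\le1$.

Since $m^m/m!\le e^m$, every input is at most $e^n$ times as likely under the random ordering as under independent sampling. For the random ordering we thus have $\E[\lambda^\rho2^{-T}]\le e^n$. Jensen's inequality gives $\E\rho\cdot\ln\lambda\le n+\E T\cdot\ln2$.
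\end{proof}

\begin{lemma}\label{lem:node}
If $v$ is critical, then $\E N_v\ge|S_v|/(36\ell)$.
\end{lemma}
\begin{proof}
Let $X\subseteq S_v$ be the points to be moved. If none of their indices descends from $v$, then every test has the same outcome after the move, because the cells of $v$ and of its ancestors contain the new positions. The competitor then errs on one of the two inputs, which has probability at most $2/3$. So some point of $X$ descends from $v$ with probability at least $1/3$.

List the points of $S_v$ in the order in which they descend from $v$, breaking ties by index, and append the others by index. This list is a uniformly random permutation. Indeed, fix the random bits, the set of indices holding $S_v$, and the points at all other indices. Then the next index of the list is determined by the points listed so far, so it holds a uniform remaining point.

Let $j=\lfloor|S_v|/(6\ell)\rfloor$. The first $j$ points of the list meet $X$ with probability at most $1/6$. Therefore $\Pr[N_v\ge j+1]\ge1/6$.
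\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The lemmas give $W\in O(n+\E T)$. An index descends from a root only when it takes part in a test. Lemma~\ref{lem:node}, applied to the critical root, therefore gives $\E T\in\Omega(n)$.
\end{proof}

We will also use the following relation between node sizes and entropy.

\begin{lemma}\label{lem:kraft}
Let $F$ be a set of nodes whose sets partition $S$, and let $A$ be the set of their proper ancestors. Then
\[\sum_{w\in F}|S_w|\log\frac n{|S_w|}\le n+\log\kappa\sum_{v\in A}|S_v|.\]
\end{lemma}
\begin{proof}
The numbers $\kappa^{-\mathrm{depth}(w)}/2$, for $w\in F$, sum to at most $1$. Apply Gibbs' inequality, and note that $\sum_{w\in F}|S_w|\,\mathrm{depth}(w)=\sum_{v\in A}|S_v|$.
\end{proof}

\section{Instance-optimal comparison-based algorithm in every dimension}\label{sec:boxes}

Boxes are open and axis-aligned, and $\langle p,q\rangle$ is the box spanned by $p$ and $q$. Other boxes are assumed to have no point of $S$ on their bounding hyperplanes. A box $I_1\times\dots\times I_d$ has the $d$ \emph{slabs} $\{x:x_a\in I_a\}$. Let $h$ be the number of participating points. Every statement also holds with the colours exchanged.

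\begin{definition}
A box $B$ is \emph{red-safe} if, for every blue point $q$, no slab of $B$ contains $q$ and some red point lies between $q$ and $B$ in every coordinate. It is \emph{safe} if it is red-safe or blue-safe. A partition of $S$ is \emph{respectful} if each part is a singleton or lies in a safe box. The \emph{structural entropy} $\ent(S)$ is the minimum of $\sum_k\frac{|S_k|}n\log\frac n{|S_k|}$ over all respectful partitions $\{S_k\}$.
\end{definition}

For $d=2$ this is equivalent to the definition in~\cite{CDI}. A safe box contains no participating point, and its sub-boxes are safe.

\begin{lemma}\label{lem:block}
A red point $p$ participates if and only if $\langle p,q\rangle$ contains no red point for some blue $q$. For any position $z$ and blue $q$, if $\langle z,q\rangle$ contains a red point, then it contains a participating red point.
\end{lemma}
\begin{proof}
If $\langle p,q\rangle$ has no red point, then $p$ sees the blue point of $\langle p,q\rangle\cup\{q\}$ nearest to it. The converse is immediate. For the second claim, apply the first to the red point of $\langle z,q\rangle$ nearest to $q$.
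\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:boxlower}
For reporting the participating points, and hence also for reporting the red-blue pairs that see each other, $\OPT_\cmp(S)\in\Omega(n(\ent(S)+1))$.
\end{lemma}
\begin{proof}
Build a kd-tree for each colour. The children of a node are obtained by splitting at a median in coordinate $1$, then splitting each part in coordinate $2$, and so on up to $d$. Singletons are not split and become leaves.

This forest is separating. Consider a comparison in coordinate $a$, and condition on the two parts reached just before the split in that coordinate. Let $m_1\le m_2$ be their splitting values, where the value of a singleton is its own coordinate. With probability at least $1/9$, the first point is a singleton or falls below $m_1$, and the second is a singleton or falls above $m_2$. The outcome is then constant on the two cells.

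Let $v$ be a red node with $|S_v|>2^d$ whose cell is not red-safe. We claim that $v$ is critical, with $\ell=2^d$. If some $p\in S_v$ participates, move $2^d$ other points of $S_v$ very close to $p$, one into each orthant around it. Then $p$ no longer participates. Otherwise, let $q$ be a blue point violating the definition of safety. Choose $z\in\Delta_v$ with one coordinate very close to that of $q$ if $q$ lies in a slab, and very close to the corner facing $q$ if not. Then $\langle z,q\rangle$ has no red point, so a point of $S_v$ moved to $z$ starts to participate. Generic positions keep the input valid. The claim applies in particular to the root of the larger colour class.

Let $F$ be the set of highest nodes that have at most $2^d$ points or a safe cell. Their proper ancestors are critical. Splitting the nodes of $F$ that have at most $2^d$ points into singletons gives a respectful partition, and adds at most $d$ to the entropy. Lemma~\ref{lem:kraft} gives $n\ent(S)\in O(n+W)$, and Theorem~\ref{thm:lower} applies.
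\end{proof}

\subsection{The algorithm}

Safety depends on the whole set, but most of the information needed to test it can be collected once. A \emph{run} in a coordinate is a maximal monochromatic block of the sorted order in that coordinate. The run numbers of two points of different colours determine their order in every coordinate. Two consecutive points of different colours see each other, so each coordinate has at most $h$ runs.

Let $\alpha>0$ be a small constant, let $r_j=2^{2^j}$, and let $J$ be the largest integer with $r_J\le n^\alpha$.

\begin{enumerate}
\item In each coordinate, split $S$ recursively at the median until all blocks are monochromatic. Deduce the run numbers. Set $Q=S$.
\item For $r=r_0,\dots,r_J$, and then $\lceil4d/\alpha\rceil$ more times with $r=r_J$, do the following for each colour. Partition the points of that colour in $Q$ into at most $r$ cells by a kd-tree of depth $\log r$, cutting infinitesimally above median points. Locate these points among the cutting hyperplanes by binary search. Delete from $Q$ the points of all safe cells.
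\item Sort $Q$ in every coordinate and solve the problem on $Q$ by brute force.
\end{enumerate}

\begin{theorem}\label{thm:boxes}
Fix $d\ge2$, and consider reporting either the participating points or the red-blue pairs that see each other.
\begin{enumerate}
\item[(a)] $\OPT_\cmp(S)\in\Theta(n(\ent(S)+1))$. The deterministic algorithm above attains this number of comparisons on every ordering of $S$, in polynomial time.
\item[(b)] For some $\varepsilon=\varepsilon(d)>0$, its running time is $O(n(\ent(S)+1))$ whenever $h\le n^\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $Q$ always contains all participating points. By Lemma~\ref{lem:block}, a red and a blue point of $Q$ see each other in $Q$ exactly when they do so in $S$. The output is therefore correct.

Testing a cell $B$, say of red points, requires no further comparison. The positions of all blue points of $S$ relative to $B$ and to the red points follow from the run numbers. By Lemma~\ref{lem:block}, applied at the corners of $B$, it suffices to look for the required red points in $Q$, and their positions relative to $B$ are known. So an iteration of step~2 makes $O(|Q|\log r)$ comparisons.

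Fix a respectful partition $\{S_k\}$. Each part lies in a single run of each coordinate. At depth $j$ of step~1, at most two bichromatic blocks meet this run. Step~1 thus costs
\[O\Big(\sum_k\sum_{j\le\lceil\log n\rceil}\min\{|S_k|,n/2^j\}\Big)\subseteq O\Big(\sum_k|S_k|\big(1+\log\tfrac n{|S_k|}\big)\Big).\]
In step~2, an axis-orthogonal hyperplane meets $O(r^{1-1/d})$ cells, and cells inside a safe box are deleted. So at most $\min\{|S_k|,O(n/r_j^{1/d})\}$ points of $S_k$ survive iteration $j$. As $\log n\in O(2^J)$, steps~2 and~3 make
\[O\Big(n+\sum_k\sum_{j\le J}2^j\min\{|S_k|,\,n2^{-2^j/d}\}\Big)\]
comparisons. The terms with $2^j\le2d\log(n/|S_k|)$ sum to $O(|S_k|\log(n/|S_k|))$. Each other term is at most $|S_k|\,2^j2^{-2^j/(2d)}$, and these sum to $O(|S_k|)$. With Lemma~\ref{lem:boxlower}, this proves (a).

For (b), take $\varepsilon=\alpha/(4d)$. Only the safety tests and the brute force remain to be accounted for. The tests depend on a point only through its run numbers and, for the colour being partitioned, its position among the cuts. We extract the distinct run vectors of $S$ once, and the distinct types in $Q$ in each iteration, by bucket sorting. The tests of an iteration then take $(hr)^{O(d)}\le\sqrt n$ time if $\alpha$ is small.

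Next, let $B$ be a cell containing a red point $p$, and suppose that no participating point lies in a slab of $B$. Then no slab contains a blue point, for it would contain two consecutive points of different colours. Since $p$ does not participate, $\langle p,q\rangle$ contains a participating red point for every blue $q$. That point avoids the slabs, so it lies between $q$ and $B$. Hence $B$ is safe.

At most $O(hr^{1-1/d})$ cells therefore survive an iteration. As $r_J>n^{\alpha/2}$, each of the extra iterations leaves $O(n^{-\alpha/(4d)}|Q|+hr_J)$ points. At the end $|Q|\in O(n^{2\alpha})$, and the cubic brute force takes $O(n)$ time for $\alpha\le1/6$.
\end{proof}

For $d=2$, the algorithm of~\cite{CDI} takes $O(n(\ent(S)+1))$ time for every $h$, plus the output size when pairs are reported. By (a), it is optimal against all our comparison-based competitors.

\section{Instance-optimal algorithm for Euclidean decision boundaries}\label{sec:disks}

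Now $d=2$, and we call the points of $S$ \emph{sites}. A \emph{boundary edge} is an edge of positive length in the Voronoi diagram $\Vor(S)$ between a red and a blue site. In this section these two sites are said to \emph{participate}. An answer lists the boundary edges. It describes each by its two sites and, for each finite endpoint, a third site whose Voronoi region contains that endpoint.

We are unable to test directly whether a cell can be discarded. Instead we find pairs of nodes of which at least one is critical, and pay for both. We use three known results.
\begin{itemize}
\item \emph{Simplicial partitions}~\cite{Matousek}. For fixed $m,r\ge2$, a set of $N\ge2r$ points in $\R^m$ can be split in $O(N)$ time into $O(r)$ classes of size $O(N/r)$. Each class lies in a relatively open simplex, and every hyperplane crosses (meets but does not contain) $O(r^{1-1/m})$ of these simplices. The constants in the last three bounds depend only on $m$.
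\item \emph{Quantifier elimination}~\cite{BPR}. A first-order formula over the reals with $O(1)$ variables and polynomials of bounded degree can be converted in polynomial time into an equivalent quantifier-free formula, again of bounded degree.
\item \emph{Point location}~\cite{CS}. Any $s$ polynomials of bounded degree in $O(1)$ variables can be preprocessed in polynomial time so that a query point can be located, in $O(\log s)$ time, in a precomputed region on which all their signs are constant.
\end{itemize}

\subsection{A separating forest for polynomial tests}

\begin{lemma}\label{lem:forest}
There is a separating forest for the tests defining $\OPT_D$ with the following properties.
\begin{enumerate}
\item[(i)] The children of $v$ can be computed in $O(|S_v|)$ time. They have disjoint cells and at most $|S_v|/2$ sites each.
\item[(ii)] The cell of a non-leaf has no isolated point, and is either open or contained in an algebraic curve of degree at most $D$. It is described by a formula with $O(1)$ variables and $O(\log n)$ polynomials of bounded degree.
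\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu:\R^2\to\R^m$ list the monomials of degrees $1$ to $D$, and let $r$ be a large constant. Each non-leaf $v$ has a set $\Gamma_v$ defined by sign conditions on polynomials of degree at most $D$, with $\Gamma_v=\R^2$ at a root. Its cell is $\Gamma_v$ without its isolated points.

If $|S_v|<2r$, its sites become leaves. Otherwise compute a simplicial partition of $\nu(S_v)$. Intersect the simplices with an open cube containing $\nu(S_v)$, to get relatively open polytopes whose number of vertices is bounded in terms of $m$. Take the $O(r)$ hyperplanes defining these polytopes, viewed as polynomials on $\R^2$, and the two axis-parallel lines through the lexicographic median of $S_v$. Their signs split $\Gamma_v$ into $O(1)$ classes, each with at most $|S_v|/2$ sites. In each class $\Gamma$, the sites that are isolated points of $\Gamma$ become leaves. The other sites, if any, form a child with set $\Gamma$ (or a leaf, if there is only one).

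A class is the intersection of an open set with a variety, and we maintain at most $m+1$ equations for that variety. The isolated points of the class are those of the variety that lie in it. There are $O(1)$ of them~\cite{Milnor}, and a site can be tested in constant time. This gives (i) and (ii).

It remains to check separation. A test is the sign of $f(\nu(x_1),\dots,\nu(x_b))$, where $f$ is affine in each argument. Let $P_i$ be the polytope of the class of the random site $x_i$, or the single point $\nu(x_i)$ if its node has fewer than $2r$ sites. The next cell of $x_i$ lies in $\nu^{-1}(P_i)$. For each $k$, consider the affine functions
\[y\mapsto f(u_1,\dots,u_{k-1},y,\nu(x_{k+1}),\dots,\nu(x_b)),\qquad u_i\text{ a vertex of }P_i.\]
They are independent of $x_k$, and their number is bounded independently of $r$. So they all have constant sign on $P_k$, except with probability $O(r^{-1/m})$. For large $r$ this holds for all $k$ with probability at least $1/2$.

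In that event we show by induction on $k$ that $f$ keeps its sign when its first $k$ arguments range over $P_1\times\dots\times P_k$. Suppose this holds for $k-1$ and the sign is positive. Then the displayed functions are nonnegative at $\nu(x_k)$, and at least one is positive there. The same is true throughout $P_k$. Any value of $f$ with its first $k-1$ arguments in $P_1\times\dots\times P_{k-1}$ is a combination of these functions with strictly positive coefficients, so it is positive. The negative case is symmetric. If the sign is zero, all the functions vanish at $\nu(x_k)$, hence on $P_k$.
\end{proof}

\begin{definition}
A position $z$ \emph{steals from} a site $q$ if some point $c$ has $q$ as its unique nearest site and $|cz|<|cq|$. A node $v$ is \emph{unsafe} if $S_v$ contains a participating site, or if some $z\in\Delta_v$ steals from a site of the other colour.
\end{definition}

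The positions that steal from $q$ form an open set containing no site.

\begin{lemma}\label{lem:unsafe}
An unsafe node $v$ with $|S_v|\ge6$ is critical. In particular, so is the root of the larger colour class.
\end{lemma}
\begin{proof}
Suppose no site of $S_v$ participates, and take $z,q,c$ as in the definition. Move any site of $S_v$ to $z$. Some point of the segment $cq$ now has $z$ and $q$ as its only nearest sites, so the moved site participates.

Otherwise some $p\in S_v$ has a Voronoi neighbour $q$ of the other colour. If some $p'\in S_v$ is not a neighbour of $q$, swap the positions of $p$ and $p'$. This changes the reported pairs.

In the remaining case the region of $q$ has at least six edges. Choose $p'\in S_v$ so that the edges $pq$ and $p'q$ neither share an endpoint nor are joined by an edge of that region, and swap $p$ with $p'$. Suppose one answer is right for both inputs. It names a third site $u$ for a finite endpoint of the edge $pq$. We have $u\ne p'$, as the two edges share no endpoint. So $u$ has not moved, and its region also contains an endpoint of $p'q$. The regions of $u$ and $q$ then share an edge joining these two endpoints, a contradiction.
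\end{proof}

\subsection{Finding a witness}

Let $\delta>0$ be a small constant. A node is \emph{large} if $|S_v|>n^{1-\delta}$. There are at most $t=\lceil n^\delta(1+\log n)\rceil$ large nodes.

The algorithm maintains a set of \emph{active} large nodes and a set $K$ of \emph{known} sites. Every site is known or belongs to an active node, possibly both. At the start, the large roots are active. The set $K$ consists of the sites of the other root, if there is one, and a random sample $R$ of $\lceil n^{1-\delta}\rceil$ sites. To \emph{open} an active node is to replace it by its large children and make the sites of its other children known.

\begin{definition}
A point $c$ is \emph{unsettled} if it has a unique nearest known site $p$, and some active cell of the other colour contains a position $z$ with $|cz|<|cp|$.
\end{definition}

The unsettled points form an open set.

\begin{lemma}\label{lem:settled}
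An open set without unsettled points remains so when nodes are opened. If no point is unsettled, then $\Vor(K)$ and $\Vor(S)$ have the same boundary edges.
\end{lemma}
\begin{proof}
Suppose $c$ is unsettled after an opening, because of a known site $p'$ and a position $z$. After perturbing $c$, it also had a unique nearest known site $p$ before the opening. If $p=p'$, then $c$ was already unsettled. Otherwise $p'$ and $z$ were both in active cells and both closer to $c$ than $p$. One of them has the colour opposite to $p$, so again $c$ was unsettled.

Now suppose no point is unsettled. Let $c$ be interior to a boundary edge $pq$ of $\Vor(K)$. An unknown site closer to $c$ than $p$ would make the nearby points on one side of the edge unsettled. So this edge is also an edge of $\Vor(S)$. Conversely, let $c$ be interior to a boundary edge $pq$ of $\Vor(S)$, and suppose $p$ is unknown. If $q$ is known, the nearby points on the side of $p$ are unsettled. If $q$ is unknown, all generic nearby points are unsettled. So both sites are known, and they are neighbours in $\Vor(K)$.
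\end{proof}

We search for unsettled points in small regions. Given a set $X$ with $R\subseteq X\subseteq K$, cut the region of each $p$ in $\Vor(X)$ along the segments from $p$ to its vertices, the rays from $p$ in the directions of its unbounded edges, and the four axis-parallel rays from $p$. We call the resulting $O(|X|)$ open triangles the \emph{pieces} of $X$. A piece has an \emph{apex} $p$ and two outer vertices, which may be directions at infinity. Its outer side lies on a Voronoi edge or at infinity.

Each outer vertex defines a \emph{corner disk}. For a finite vertex this is the open disk centred there with $p$ on its boundary. For a direction $u$ it is the halfplane $\{z:(z-p)\cdot u>0\}$. Corner disks contain no site of $X$. The function $c\mapsto|cz|^2-|cp|^2$ is affine, so for a piece $\sigma$ and $z\ne p$,
\begin{equation}\label{eq:corner}
\begin{split}
\exists c\in\sigma:\ |cz|\le|cp|&\iff\exists c\in\sigma:\ |cz|<|cp|\\
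&\iff z\text{ lies in a corner disk of }\sigma.
\end{split}
\end{equation}
Let $\Lambda(\sigma)$ consist of the apex and the sites in the corner disks. By~\eqref{eq:corner}, it contains every nearest known site of every point of $\sigma$.

Disks and halfplanes cut out only polynomially many subsets of $S$. So for any constant $C$, a union bound shows that with probability at least $1-n^{-C}$, all pieces of all such sets $X$ satisfy $|\Lambda(\sigma)|\le L$, for some $L\in O(n^\delta\log n)$. We assume this until the end of the analysis.

\begin{lemma}\label{lem:witness}
Given a piece $\sigma$ and the known sites of $\Lambda(\sigma)$, we can decide in $(tL)^{O(1)}$ time whether $\sigma$ contains an unsettled point. If it does, we can find in the same time a \emph{witness}: a set of one or two active nodes, at least one of which is unsafe.
\end{lemma}
\begin{proof}
The decision is an application of quantifier elimination. Suppose $c\in\sigma$ is unsettled because of a blue known site $p$ and a position $z$ in a red cell. Let $Z_r$ be the closure of the union of the red active cells. Let $Z_b$ be the corresponding blue set, with $p$ added, and put $Z=Z_r\cup Z_b$.

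\emph{Case 1: there is a point $a\in Z_r\cap Z_b$.} Take a red active node with $a$ in the closure of its cell and, unless $a=p$, a blue one too. If $a$ is a site, the chosen cell of the other colour has no isolated point. It thus contains positions different from $a$ and arbitrarily close to it, which steal from $a$. If $a$ is not a site, take a generic point $y$ very close to $a$. Both cells contain positions closer to $y$ than its nearest site, so one of the two nodes is unsafe.

\emph{Case 2: $Z_r\cap Z_b=\emptyset$.} Only countably many points have three or more nearest points in $Z$. Indeed, each gives a triangle inscribed in a circle whose interior avoids $Z$, and the triangles of two such circles are separated by their radical axis. Neither $z$ nor $p$ is among these points. We can therefore perturb $c$ so that the segments $zc$ and $cp$ avoid all of them.

Let $\Omega$ be the closed disk centred at $c$ with $p$ on its boundary. Its only known site is $p$, so every site in $\Omega$ belongs to the set $Z_r$ or $Z_b$ of its own colour. By continuity, some point $y$ on the path $zcp$ is equidistant from $Z_r$ and $Z_b$. It has exactly two nearest points in $Z$, say $a\in Z_r$ and $a'\in Z_b$. The closed disk about $y$ through them has radius at most $\min\{|yz|,|yp|\}$, so it lies in $\Omega$.

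Choose a red active node with $a$ in the closure of its cell and, unless $a'=p$, a blue one for $a'$. In both cases prefer a cell that contains the point, if there is one. Every site other than $a$ and $a'$ is strictly farther from $y$ than they are. There are three possibilities.
\begin{itemize}
\item Neither $a$ nor $a'$ is a site. After perturbing $y$, both cells contain positions closer to it than its unique nearest site, so one node is unsafe.
\item Exactly one is a site. Moving $y$ slightly towards the other shows that the other steals from this site. So do nearby positions of its chosen cell.
\item Both are sites. They are Voronoi neighbours, so $a$ participates. It is unknown, and the red active cells are disjoint, so it belongs to the chosen red node.
\end{itemize}
These conclusions hold for any $c,y,a,a'$ with the stated properties. For each choice of $p\in\Lambda(\sigma)\cap K$ and of one or two active nodes, the existence of such points, or of a point as in Case~1, is a sentence with $O(1)$ variables. We try all choices.
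\end{proof}

\subsection{The main algorithm}

Each active node $v$ carries a \emph{debt}, initially $|S_v|$. To \emph{pay} a witness, we subtract the smallest debt among its nodes from each of their debts, and open the nodes whose debt becomes zero. To \emph{settle} a piece, we find and pay witnesses by Lemma~\ref{lem:witness} until the piece contains no unsettled point. Call a piece \emph{bad} if it contains an unsettled point.

\begin{enumerate}
\item Draw $R$ and compute its pieces.
\item Repeat $\lceil\sqrt n\rceil$ times: settle a uniformly random piece of $R$.
\item Let $X$ be the current set $K$. Compute its pieces and mark the bad ones.
\item Settle all marked pieces.
\item Compute $\Vor(K)$ and report its boundary edges.
\end{enumerate}

After step~4 no piece of $X$ is bad. The pieces are dense in the plane and the unsettled set is open, so it is empty. By Lemma~\ref{lem:settled}, the output is always correct. The purpose of step~2 is to leave few pieces for step~4.

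\begin{lemma}\label{lem:few}
With probability $1-e^{-\Omega(t)}$, step~3 marks $O(tL^2\sqrt n)$ pieces.
\end{lemma}
\begin{proof}
The fraction of bad pieces of $R$ never increases. While it is at least $4t/\sqrt n$, each draw in step~2 opens a node with at least that probability. At most $t$ nodes can ever be opened. By a Chernoff bound, with the stated probability, step~2 leaves only $U\in O(t\sqrt n)$ bad pieces of $R$. We show that $X$ then has $O(UL^2)$ bad pieces.

Let $\tau$ be one, with apex $p$. It has an unsettled point in some piece $\sigma$ of $R$, so $p\in\Lambda(\sigma)$. This leaves $O(UL)$ choices for $p$, and each is the apex of $O(1)$ pieces with outer side at infinity.

Suppose instead that the outer side $e$ of $\tau$ lies on the edge between $p$ and $q$ in $\Vor(X)$. Each pair $(p,q)$ accounts for $O(1)$ pieces. For some $c\in\tau$ and some $z$ in an active cell of the other colour, we have $|cz|<|cp|$. This inequality persists as $c$ moves radially away from $p$, so it holds on an open subsegment of $e$. Choose $c^*$ in this subsegment that is not a vertex of a piece of $R$. All points of $\tau$ near $c^*$ are unsettled.

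Let $\sigma$ be a piece of $R$ that meets $\tau$ arbitrarily close to $c^*$. It is bad, and $p\in\Lambda(\sigma)$. If $\sigma$ meets the interior of the region of $q$, then $q\in\Lambda(\sigma)$. If not, a side of $\sigma$ lies on the bisector of $p$ and $q$, and $q$ is the reflection of $p$ in that side. Each bad $\sigma$ thus accounts for $O(L^2)$ pairs.
\end{proof}

\begin{theorem}\label{thm:disks}
For every $D\ge2$ there is a Las Vegas algorithm that computes the boundary edges of any set $S$ of distinct red and blue sites in the plane in $O(\OPT_D(S))$ expected time, on every ordering of $S$.

If no algebraic curve of degree at most $D$ contains more than $\sqrt n$ sites, the same bound holds when the competitors need only report the participating sites, or the pairs of sites defining boundary edges.
\end{theorem}
\begin{proof}
Let $W$ be the total size of the large unsafe nodes in the whole forest of Lemma~\ref{lem:forest}. This forest does not depend on our random choices. By Lemma~\ref{lem:unsafe} and Theorem~\ref{thm:lower}, it suffices to prove an expected time of $O(n+W)$.

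\emph{Openings.} At least half of every payment goes to an unsafe node, and no node receives more than its size. So the opened nodes have total size at most $2W$, and opening them takes $O(W)$ time. Apply Lemma~\ref{lem:kraft} to the unopened roots and the unopened children of opened nodes. Every known site outside $R$ lies in such a node of size at most $n^{1-\delta}$, and contributes at least $\delta\log n$ to the left side. Hence at all times
\begin{equation}\label{eq:known}
|K|\log n\in O(n+W).
\end{equation}
This pays for the three Voronoi diagrams.

\emph{Settling.} Sites become known in $O(t)$ batches. We store each batch in a tree of degree $\lceil n^\delta\rceil$ and constant depth. At each of its nodes, we lift the sites to the paraboloid and build the hierarchy of~\cite{DK}. This decides in $O(\log n)$ time whether an open disk or halfplane contains one of these sites. The preprocessing takes $O(\log n)$ time per site, which is covered by~\eqref{eq:known}.

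The known sites of $\Lambda(\sigma)$ can now be listed in $n^{O(\delta)}$ time, so each application of Lemma~\ref{lem:witness} takes $n^{O(\delta)}$ time. There is one application for each payment, of which there are at most $t$, and one more for each piece that we settle. By Lemma~\ref{lem:few} the total time is $n^{1/2+O(\delta)}$, which is $O(n)$ for small $\delta$.

\emph{Marking.} By~\eqref{eq:corner}, a piece of $X=K$ is bad exactly when one of its corner disks meets an active cell of the colour opposite to its apex. A corner disk is described by four real parameters. For each colour, we apply quantifier elimination to the statement that the disk meets an active cell of that colour, and preprocess the result for point location. This takes $t^{O(1)}$ time. Each piece is then tested in $O(\log n)$ time, which is again covered by~\eqref{eq:known}.

The algorithm takes polynomial time in the worst case. Choosing $C$ large enough, the runs in which a sampling bound fails add $O(1)$ to the expectation.

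For the last statement, take $\delta<1/2$. All large nodes then have open cells, by Lemma~\ref{lem:forest}(ii). If such a node holds a participating site $p$, move three of its other sites to a tiny equilateral triangle centred at $p$. They become the only Voronoi neighbours of $p$, which stops participating. If it is unsafe but holds no participating site, the first move in Lemma~\ref{lem:unsafe} creates one. So large unsafe nodes are critical for the weaker problems too.
\end{proof}

\section{Instance-optimal running time is unlikely for boxes in dimension four}\label{sec:hard}

One would like to drop the condition on $h$ in Theorem~\ref{thm:boxes}(b). Since $\ent(S)\le\log n$, this would give $O(n\log n)$ worst-case time. The same would follow from instance optimality against comparison-based programs that pay for their computation. Indeed, a program designed for $S$ can sort its input, check that the ranks and colours are those of $S$, and print the stored participating points, falling back on brute force if the check fails.

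\begin{proposition}\label{prop:bmm}
Let $d\ge4$. If the participating points of any $n$ points in $\R^d$ can be reported in $O(n\log n)$ time, then two $N\times N$ Boolean matrices can be multiplied in $O(N^2\log N)$ time.
\end{proposition}
\begin{proof}
We use a standard encoding of an index by two opposite coordinates (see, e.g.,~\cite{GK}). Put $\varphi(i)=(i,N+1-i)$ and $e=(\frac12,\frac12)$, so that $\varphi(i)-e<\varphi(j)$ holds in both coordinates exactly when $i=j$. Given matrices $A$ and $B$, create the following points of $\R^4$:
\begin{itemize}
\item a red point $p_{ik}=(-\varphi(i),-\varphi(k))$ for all $i,k$;
\item a blue point $q_j=(\varphi(j),\varphi(j))$ for all $j$;
\item a red point $(e-\varphi(i),\varphi(j)-e)$ whenever $A_{ij}=0$;
\item a red point $(\varphi(j)-e,e-\varphi(k))$ whenever $B_{jk}=0$.
\end{itemize}
The box $\langle p_{ik},q_j\rangle$ contains the points created for $A_{ij}$ and $B_{jk}$, if they exist, and no others. So $p_{ik}$ participates exactly when $(AB)_{ik}=1$. Every containment or non-containment used holds with a margin of at least $1/2$, so a small perturbation makes the input valid. For $d>4$, repeat a coordinate before perturbing. There are $O(N^2)$ points.
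\end{proof}

No algorithm for Boolean matrix multiplication in $N^{2+o(1)}$ time is known. For boxes, the running time is thus settled in the plane and, conditionally, in dimensions four and above. We do not know whether it can be made instance-optimal in dimension three when many points participate. For disks, one caveat is that the algorithm of Theorem~\ref{thm:disks} depends on $D$ and may itself use tests of higher degree. Finally, the question raised in~\cite{CDI} about rectangles under linear queries on non-degenerate instances remains open.

\begin{thebibliography}{99}
\bibitem{ABC} P. Afshani, J. Barbay, T. M. Chan. Instance-optimal geometric algorithms. \emph{J. ACM} 64(1), 2017.
\bibitem{BR} J. Barbay, J. Rojas. Multivariate analysis for computing maxima in high dimensions. arXiv:1701.03693, 2017.
\bibitem{BE} R. Bar-Yehuda, S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Ann. Discrete Math.} 25, 1985.
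\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43(6), 1996.
\bibitem{Bremner} D. Bremner, E. Demaine, J. Erickson, J. Iacono, S. Langerman, P. Morin, G. Toussaint. Output-sensitive algorithms for computing nearest-neighbour decision boundaries. \emph{Discrete Comput. Geom.} 33, 2005.
\bibitem{BHKR} R. Bruce, M. Hoffmann, D. Krizanc, R. Raman. Efficient update strategies for geometric computing with uncertainty. \emph{Theory Comput. Syst.} 38, 2005.
\bibitem{CDI} J. Cardinal, J. Dallant, J. Iacono. An instance-optimal algorithm for bichromatic rectangular visibility. \emph{ESA 2021}, LIPIcs 204, 24:1--24:14. arXiv:2106.05638.
\bibitem{CS} B. Chazelle, M. Sharir. An algorithm for generalized point location and its applications. \emph{J. Symbolic Comput.} 10, 1990.
\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42(2), 1995.
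\bibitem{DK} D. P. Dobkin, D. G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. \emph{ICALP 1990}.
\bibitem{Eppstein} D. Eppstein. Finding relevant points for nearest-neighbor classification. arXiv:2110.06163, 2021.
\bibitem{EGIT} D. Eppstein, M. T. Goodrich, A. M. Illickan, C. A. To. Entropy-bounded computational geometry made easier and sensitive to sortedness. arXiv:2508.20489, 2025.
\bibitem{GK} E. Gorbachev, M. K\"unnemann. Combinatorial designs meet hypercliques: higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. arXiv:2303.08612, 2023.
\bibitem{HRR} I. van der Hoog, E. Rotenberg, D. Rutschmann. Tight adaptive bounds for convex hulls. arXiv:2512.06559, 2025.
\bibitem{Matousek} J. Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8, 1992.
\bibitem{Milnor} J. Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.} 15, 1964.
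\end{thebibliography}

\end{document}
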